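\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\UB}{UB}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\ULP}{\mathcal U_{\mathrm{LP}}}
\newcommand{\T}{\mathsf t}
\newcommand{\Hs}{H_{\mathrm{sph}}}

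\title{Symmetric Branching via Jacobian Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Fei's theorem that the branching algebras for
$\SL_{2n}\downarrow\Sp_{2n}$, $n\ge2$, $\Spin_8\downarrow G_2$,
$E_6\downarrow F_4$, and $F_4\downarrow\Spin_9$ are upper Laurent phenomenon
algebras with polynomial frozen coefficients. One estimate for the order of a
Jacobian along a divisor gives every Laurent chart of the mutation pattern.
The symplectic seed consists of consecutive minors of a periodic sequence of
vectors. The exceptional seeds are verified by hand in linear coordinates on
minuscule modules. No branching multiplicity is computed.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Let $G$ be a simply connected complex semisimple group and $K$ a connected
reductive subgroup. The multiplicities for restriction from $G$ to $K$ are the
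dimensions of the bigraded components of the branching algebra
\[ \B(G,K)=\C[G]^{U_G^-\times U_K}. \]
Fei \cite{Fei} described several of these algebras by Laurent phenomenon (LP)
seeds in the sense of Lam--Pylyavskyy \cite{LP}. For a seed $t$, let $L(t)$ be
the ring of Laurent polynomials in its mutable variables whose coefficients are
polynomials in its frozen variables. The upper bound $\UB(t)$ intersects $L(t)$
with the Laurent rings of the adjacent seeds. The upper LP algebra $\ULP(t)$
intersects the Laurent rings of all seeds mutation equivalent to $t$.

\begin{maintheorem}
Let $(G,K)$ be $(\SL_{2n},\Sp_{2n})$ with $n\ge2$, or $(\Spin_8,G_2)$,
$(E_6,F_4)$, or $(F_4,\Spin_9)$. The homogeneous functions and exchange
polynomials specified in Sections~\ref{sec:sp} and~\ref{sec:exc} form an LP
seed $\Sigma$ in $\Frac\B(G,K)$, and
\[ \B(G,K)=\UB(t)=\ULP(\Sigma) \]
for every seed $t$ mutation equivalent to $\Sigma$. Inverting the mutable
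variables of $t$ in $\B(G,K)$ gives $L(t)$. All seed variables are prime, and
the order along a frozen divisor is the corresponding coordinate valuation of
$L(t)$.
\end{maintheorem}

The seeds are those of \cite{Fei}, up to one mutation when $n=3$, and the
equalities are the main algebraic result of that paper
\cite[Theorem~4.15, Corollary~8.6, Theorems~8.9 and~8.12]{Fei}. Our proof
assumes none of its statements. We do not revisit its categorical description
of the seeds or its construction of theta bases.

\subsection*{One estimate for all Laurent charts}
We show that $\B(G,K)$ is closed under a Jacobian bracket of left degree
$-2\rho_G$. If a prime divisor is mapped into codimension $h$ by a system of
coordinates, their bracket vanishes on it to order at least $h-1$. This is the
familiar lower bound for discrepancies over a smooth variety. We use it first
to find the bracket of a seed, then to exclude all unwanted denominators, and
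finally to carry both conclusions through a mutation. The outcome is
Theorem~\ref{thm:criterion}, a single criterion for all four cases.

The idea of determining the Jacobian from the sum of the frozen weights is
Fei's \cite[Lemma~4.10 and Proposition~8.5]{Fei}. There it is combined with a
positive grading or a case-by-case study of stabilizers, coprimality checks, an
adjacent-chart lemma, descent along frozen divisors, and a separate theorem on
mutation invariance of upper bounds. None of these is needed here. The
inclusion of the upper bound in the branching algebra is the usual starfish
argument \cite[Proposition~6.4.1]{FWZ}; see also \cite{GLS} for factorial
cluster algebras and \cite{Francone} for branching algebras. Upper LP bounds
and their factoriality are studied in \cite{DuLi,FeiTheta,JiaLi}.

\subsection*{A periodic frame}
For $\SL_{2n}\downarrow\Sp_{2n}$, symplectic Gram--Schmidt produces $2n$
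vectors from the rows of a matrix. We repeat them periodically and define the
seed by consecutive minors. Jacobi's complementary minor formula then relates
the two ends of the seed, and the same Pl\"ucker identity gives every exchange.
A version of this frame, the Pl\"ucker identity, the primality argument, and
the triangular recovery of coordinates occur in \cite[Sections~2--4]{Fei}.
Periodicity removes the multiplicity-one theorem, the normalizing evaluations,
the Pfaffian duality, and the sign character used there. The cases $n=2,3$
require no separate proof.

\subsection*{Linear coordinates for the exceptional pairs}
In each exceptional case we identify $U_G/U_K$ with an affine space on which
$U_G$ acts by affine-linear maps. For $E_6\downarrow F_4$, five successive
derivatives of one quadratic polynomial and two short identities replace the
rank calculations in the supplement to \cite{Fei}. In the two smaller cases we
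use Fei's polynomials, and only the verification is shortened.

\subsection*{Organization}
Part~I proves the criterion in Section~\ref{sec:bracket} and applies it to the
symplectic family in Section~\ref{sec:sp}. Part~II treats the exceptional
pairs. The Main Theorem follows from Theorem~\ref{thm:criterion},
Corollary~\ref{cor:frozen}, and Theorems~\ref{thm:sp}, \ref{thm:d4},
\ref{thm:e6}, and~\ref{thm:f4}.

\part{The criterion and the family \texorpdfstring{$A_{2n-1}\downarrow C_n$}{A2n-1 to Cn}}
\section{Branching algebras and Jacobian brackets}\label{sec:bracket}

\subsection{The grading and the Gauss chart}
Put $A=\B(G,K)$ and $U=U_G\supseteq U_K$. Write $\omega_1,\ldots,\omega_l$ and
$\varpi_j$ for the fundamental weights of $G$ and $K$, and $\rho=\sum_i\omega_i$.
A function has \emph{left degree} $\lambda$ and \emph{right degree} $\mu$ if
$f(hgh')=\lambda(h)\mu(h')f(g)$ for $h\in T_G$, $h'\in T_K$. Degrees occurring
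in $A$ are dominant, and the elements of left degree zero are the constants.
The ring $\C[G]$ is factorial with constant units, and both properties pass to
the invariants of a connected unipotent group \cite{PV}. Thus $A$ is factorial
and $A^\times=\C^\times$. Factors of homogeneous elements are homogeneous. We
write $v_q$ for the valuation of a prime element $q\in A$.

Let $p_i\in A$ be the principal minor of left degree $\omega_i$, and put
$p^\lambda=\prod_ip_i^{\lambda_i}$. The quotient $U/U_K$ is an affine space,
with coordinate ring $R=\C[t_1,\ldots,t_m]$. Gauss decomposition gives
$A[p^{-\rho}]=R[p_1^{\pm1},\ldots,p_l^{\pm1}]$, so $\Frac A$ has transcendence
degree $d=l+m$. The Chevalley generators $e_i$ define locally nilpotent
derivations of $R$,
\[ D_iF(u)=\tfrac{d}{dc}\big|_{c=0}F(\exp(ce_i)u), \]
which satisfy the Serre relations. For $F\ne0$, put
$\deg_iF=\max\{k:D_i^kF\ne0\}$ and $\deg F=\sum_i(\deg_iF)\,\omega_i$. These
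degrees are additive on products. Zhelobenko's indicator system \cite{Zh}
states that
\begin{equation}\label{eq:indicator}
 p^\lambda F\in A\quad\Longleftrightarrow\quad
 \deg_iF\le\lambda_i\ \text{ for all }i.
\end{equation}
It is dual to the fact that the annihilator in $\mathcal U(\mathfrak u)$ of the
highest covector of $V_G(\lambda)$ is the right ideal generated by the
$e_i^{\lambda_i+1}$ \cite[Theorem~21.4]{Hum}.

\subsection{The bracket and its orders}
For the rest of this section, assume that every $D_i$ is nonzero. Define
\[ \Omega=p^\rho\,dp_1\wedge\cdots\wedge dp_l\wedge dt_1\wedge\cdots\wedge dt_m,
 \qquad \{f_1,\ldots,f_d\}=\frac{df_1\wedge\cdots\wedge df_d}{\Omega}. \]
The bracket is alternating, is a derivation in each argument, and lowers the
total left degree by $2\rho$. It is nonzero on algebraically independent
elements.

\begin{lemma}\label{lem:bracket}
The bracket of $d$ elements of $A$ belongs to $A$.
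\end{lemma}
\begin{proof}
Fix $i$, choose $F\in R$ with $\deg_iF=1$, and put $s=F/D_iF$. Then $D_is=1$.
Let $\K$ be generated by the $D_i$-constants of $\Frac R$ and the $p_j$ with
$j\ne i$. Taylor's formula gives $R\subseteq\K[s]$ and identifies $\deg_i$ with
the degree in $s$. Put $A_i=\K[p_i,p_is]$. Then \eqref{eq:indicator} reads
\[ A=R[p_1^{\pm1},\ldots,p_l^{\pm1}]\cap A_1\cap\cdots\cap A_l. \]
The first ring is clearly closed under the bracket. For $A_i$, choose a
transcendence basis $k_1,\ldots,k_{d-2}$ of $\K$ and write
\[ \Omega=\kappa\,dp_i\wedge d(p_is)\wedge dk_1\wedge\cdots\wedge dk_{d-2}. \]
The Jacobian of $\exp(cD_i)$ on $R$ is a unit of $R[c]$, hence equals $1$. Thus
$\Omega$ and the wedge product on the right are both invariant under
$s\mapsto s+c$. Both have degree two in $p_i$, so $\kappa\in\K^\times$. The
partial derivatives in the coordinates $p_i,p_is,k_1,\ldots,k_{d-2}$ preserve
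$A_i$, and therefore so does the bracket.
\end{proof}

\begin{lemma}[Height estimate]\label{lem:height}
Let $z=(z_1,\ldots,z_d)$ be algebraically independent elements of $A$, let
$q\in A$ be prime, and put $\mathfrak p=qA\cap\C[z]$. If
$a_1,\ldots,a_h\in\mathfrak p$ form a regular system of parameters of
$\C[z]_{\mathfrak p}$, then
\[ v_q\{z\}\ \ge\ v_q(a_1\cdots a_h)-1\ \ge\ \operatorname{ht}\mathfrak p-1. \]
\end{lemma}
\begin{proof}
By the Jacobian criterion, we can adjoin $d-h$ of the $z_j$ to
$a_1,\ldots,a_h$ so that the resulting tuple $a$ has
$\det(\partial a/\partial z)\notin\mathfrak p$. The chain rule gives
$v_q\{a\}=v_q\{z\}$. Factor the largest power of $q$ out of each of
$a_1,\ldots,a_h$ and expand $\{a\}$ by the Leibniz rule. In a nonzero term,
$q$ is differentiated at most once. The remaining brackets lie in $A$ by
Lemma~\ref{lem:bracket}.
\end{proof}

\subsection{LP seeds and the criterion}
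We recall the facts we need from \cite[Section~2 and Theorem~5.1]{LP}. A
\emph{seed} $t$ in $\Frac A$ has variables
$z=(x_1,\ldots,x_r;f_1,\ldots,f_{d-r})$ which freely generate this field. The
$x_i$ are mutable and the $f_j$ are frozen. Each $x_i$ has an irreducible
\emph{exchange polynomial} $E_i\in\C[z]$, which does not involve $x_i$ and is
divisible by no $x_j$. Put $M=x_1\cdots x_r$ and $L(t)=\C[z][M^{-1}]$.

Let $z^{(j)}$ be obtained from $z$ by replacing $x_j$ with $y_j=E_j/x_j$. The
adjacent Laurent ring $L(\mu_jt)$ is $\C[z^{(j)}]$ with $y_j$ and the $x_i$,
$i\ne j$, inverted. The \emph{exchange Laurent polynomial}
$\widehat E_k=E_k/\prod_{j\ne k}x_j^{a_{kj}}$, $a_{kj}\ge0$, is defined by the
condition
\begin{equation}\label{eq:hat}
 \widehat E_k\in L(\mu_jt)\setminus E_jL(\mu_jt)\qquad(j\ne k).
\end{equation}
Mutation gives a new seed $\mu_kt$ in which $x_k$ is replaced by
$x_k'=\widehat E_k/x_k$. The \emph{Laurent phenomenon} states that every
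variable of every seed mutation equivalent to $t$ lies in $\ULP(t)$.

Call $t$ \emph{tight} if its variables lie in $A$, each $x_i$ is prime in $A$
and divides $E_i$ there, and $\{z\}\in\C^\times M$. The $x_i$ are then pairwise
nonassociate, since they are algebraically independent and
$A^\times=\C^\times$.

\begin{proposition}\label{prop:tight}
For a tight seed $t$, the following hold.
\begin{enumerate}
\item $A[M^{-1}]=L(t)$.
\item $x_iA\cap\C[z]=(x_i,E_i)$ and $v_{x_i}(E_i)=1$.
\item $\UB(t)\subseteq A$.
\item Every $\mu_kt$ is tight.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write a nonzero element of $A$ as $a/b$, with $a,b$ coprime in $\C[z]$.
Suppose $b$ is not a scalar multiple of a monomial in the $x_i$. Then some
prime $q\nmid M$ of $A$ divides $b$, and hence also $a$. The ideal
$qA\cap\C[z]$ contains two coprime polynomials, so its height is at least two.
Lemma~\ref{lem:height} gives $q\mid\{z\}$, a contradiction. Thus
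$A\subseteq L(t)$, which proves (1).

(2) The ideal $x_iA\cap\C[z]$ contains the height-two prime $(x_i,E_i)$. Since
$v_{x_i}\{z\}=1$, Lemma~\ref{lem:height} shows that the two ideals are equal
and that $v_{x_i}(x_iE_i)\le2$.

(3) By (2), $v_{x_i}$ vanishes on $y_i$ and on the $x_j$ with $j\ne i$. It is
therefore nonnegative on $L(\mu_it)$. An element of $\UB(t)$ thus lies in
$A[M^{-1}]$ and has no pole at any $x_i$.

(4) Since $E_j$ does not involve $x_j$, we have
$\{z^{(j)}\}=-(y_j/x_j)\{z\}$, which is prime to $x_j$. By
Lemma~\ref{lem:height}, $x_jA\cap\C[z^{(j)}]$ has height at most one. It
contains $E_j$, so it equals $(E_j)$. Now \eqref{eq:hat} gives
\begin{equation}\label{eq:hat-order}
 v_{x_j}(\widehat E_k)=0\qquad(j\ne k).
\end{equation}
Together with (2), this shows that $x_k'$ has order zero at every $x_j$. It
generates the prime ideal $E_kL(t)$ of $A[M^{-1}]$, so it is a prime element of
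$A$. The bracket of the new variables is $-(x_k'/x_k)\{z\}$, as required.
Finally, a further mutation of $\mu_kt$ gives a variable in
$\UB(t)\subseteq A$, by the Laurent phenomenon and (3). Hence each mutable
variable of $\mu_kt$ divides its exchange polynomial in $A$.
\end{proof}

\begin{theorem}\label{thm:criterion}
Assume that every $D_i$ is nonzero. Let $\Sigma$ be a seed in $\Frac A$ whose
variables are homogeneous elements of $A$. Suppose that each mutable variable
is prime and divides its exchange polynomial in $A$, and that the frozen left
degrees sum to $2\rho$. Then every seed $t$ mutation equivalent to $\Sigma$ is
tight, and
\[ A=\UB(t)=\ULP(\Sigma). \]
\end{theorem}
\begin{proof}
For the variables $z$ of $\Sigma$, the ideal $x_iA\cap\C[z]$ contains
$(x_i,E_i)$. Lemma~\ref{lem:height} gives $x_i\mid\{z\}$, so $M\mid\{z\}$. The
nonzero quotient has left degree zero by the hypothesis on the frozen degrees.
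It is therefore constant, and $\Sigma$ is tight. By
Proposition~\ref{prop:tight}, so is every $t$, and
$A\subseteq\ULP(\Sigma)\subseteq\UB(t)\subseteq A$.
\end{proof}

\begin{corollary}\label{cor:frozen}
Suppose also that each exchange polynomial of $\Sigma$ is a sum of two coprime
monomials. Then every frozen variable $f$ is prime in $A$, and $v_f$ is the
$f$-adic valuation of each $L(t)$. If the exchange polynomials of $\Sigma$ are
pairwise distinct, then $\widehat E_k=E_k$ in $\Sigma$.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:tight}, $f$ is prime in $A[M^{-1}]$ and is divisible
by no $x_i$. Thus it is prime in $A$, and $A_{(f)}=L(t)_{(f)}$ for every $t$.
By \eqref{eq:hat-order}, $a_{kj}=v_{x_j}(E_k)$. This is positive only if $E_j$
divides $E_k|_{x_j=0}$, which is either a monomial or $E_k$ itself.
\end{proof}

\section{The symplectic branching algebra}\label{sec:sp}
Let $G=\SL_{2n}$, $n\ge2$, with its upper triangular subgroup $U$. Let $w$ be
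the antidiagonal permutation matrix, $\Delta=\diag(1^n,(-1)^n)$, and
$J=\Delta w$. Put $K=\{k:kJk^\T=J\}$ and $\langle u,v\rangle=uJv^\T$ for row
vectors. Here $d=n^2+n-1$.

\subsection{The periodic frame}
Denote the rows of $g$ by $g_i$. Let $s_{2i}$ be the Pfaffian of the Gram matrix
of $g_1,\ldots,g_{2i}$. It lies in $A$ and has degree $(\omega_{2i};0)$, with
$s_0=s_{2n}=1$. Put $\Hs=s_2s_4\cdots s_{2n-2}$.

For $1\le i\le n$, define $r_i$ by requiring $\langle r_i,v\rangle$ to be the
Pfaffian of the Gram matrix of $g_1,\ldots,g_{2i-1},v$. This vector is regular
in $g$ and left $U^-$-invariant, of left degree $\omega_{2i-1}$. It is
orthogonal to $g_1,\ldots,g_{2i-1}$, and $\langle r_i,g_{2i}\rangle=s_{2i}$.
Modulo the span of $g_1,\ldots,g_{2i-2}$, the first of the congruences
\begin{equation}\label{eq:frame}
 r_i\equiv s_{2i-2}\,g_{2i-1},\qquad r_{1-i}\equiv-g_{2i}/s_{2i}
\end{equation}
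follows by expanding the Pfaffian. We define $r_{1-i}$ by the second congruence
and by orthogonality to that span. Its entries lie in $\C[G][\Hs^{-1}]$. We have
$\langle r_{1-i},r_i\rangle=1$, so the matrix $k$ with rows
$r_{1-n},\ldots,r_n$ belongs to $K$. Right multiplication of $g$ by an element
of $K$ multiplies $k$ by the same element. In particular, $k$ takes every value
in $K$. By \eqref{eq:frame}, the coset $U^-g$ contains the matrix with rows
\begin{equation}\label{eq:normal}
 r_1/s_0,\ -s_2r_0,\ r_2/s_2,\ -s_4r_{-1},\ \ldots,\ r_n/s_{2n-2},\ -s_{2n}r_{1-n}.
\end{equation}

Extend the frame to all integers by $r_{a+2n}=r_a$. For $\ell=b-a+1$, let
$[a,b]$ be the minor of the rows $r_a,\ldots,r_b$ in the first $\ell$ columns.
We call $\ell$ its \emph{length}, and give minors of length zero the value $1$.

\begin{lemma}\label{lem:minors}
The minors have the following properties.
\begin{enumerate}
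\item For $0\le q<n$, we have $[1-q,q]=p_{2q}/s_{2q}$, where $p_0=1$. For
$q<b\le n$, the minor $[1-q,b]$ equals the minor of
$g_1,\ldots,g_{2q+1},r_{q+2},\ldots,r_b$ in the first $q+b$ columns.
\item If $1\le a\le n\le b$ and $\ell\le n$, then $[a,b]=[2-a,2n-b]$.
\item If $1\le\ell\le n$, then in $\C[G][\Hs^{-1}]$ the minor $[a,b]$ divides
\begin{equation}\label{eq:exchange}
 [a-1,b]\,[a,b-1]\,[a+1,b+1]+[a-1,b-1]\,[a,b+1]\,[a+1,b].
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Induction with \eqref{eq:frame} gives
$r_{1-q}\wedge\cdots\wedge r_q=g_1\wedge\cdots\wedge g_{2q}/s_{2q}$. Wedging
with $r_{q+1}$ gives $g_1\wedge\cdots\wedge g_{2q+1}$.

(2) Let $k_a$ have rows $r_a,\ldots,r_{a+2n-1}$. It is a cyclic shift of $k$,
so $\det k_a=(-1)^{a+n-1}$. The pairing $\langle r_i,r_j\rangle$ vanishes
unless $i+j\equiv1\pmod{2n}$. Hence $k_aJk_{2-a}^\T=\Delta_aw$, where
$\Delta_a$ is diagonal, with entry $-1$ in the rows where $k_a$ has one of
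$r_1,\ldots,r_n$ and entry $1$ elsewhere. Equivalently,
\[ wk_{2-a}^\T w=(\Delta_ak_a\Delta)^{-1}. \]
The trailing principal minor of size $2n-\ell$ on the left is $[2-a,2n-b]$. By
Jacobi's formula, it equals the leading principal minor of size $\ell$ of
$\Delta_ak_a\Delta$ divided by the determinant of that matrix. This ratio is
$(-1)^{n-a+1}[a,b]/(-1)^{a+n-1}=[a,b]$.

(3) Write $P_I$ for the minor with increasing row set $I$ in the first $|I|$
columns. For $i<j<m$ outside $I$, the three-term Pl\"ucker relation is
$P_{Ij}P_{Iim}=P_{Ii}P_{Ijm}+P_{Im}P_{Iij}$. Apply it to
$I=\{a,\ldots,b-1\}$ with $(a-1,b,b+1)$, and to $I=\{a+1,\ldots,b-1\}$ with
$(a,b,b+1)$. With $Z=P_{\{a,\ldots,b-1,b+1\}}$, we obtain, modulo $[a,b]$,
\[ [a-1,b-1]\,[a,b+1]\equiv-Z\,[a-1,b],\qquad
 Z\,[a+1,b]\equiv[a,b-1]\,[a+1,b+1]. \]
For $\ell=1$, the second congruence is trivially true. Multiply the first by
$[a+1,b]$ and substitute the second.
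\end{proof}

\subsection{The window seed}
A \emph{window} is a minor $[a,b]$ with $1\le\ell\le n$ and $1\le a+b\le2n+1$,
where we require $a\le1$ if $\ell=n$. The minors of length $n$ excluded by this
last condition equal windows, by Lemma~\ref{lem:minors}(2). Parts (1) and (2)
of that lemma evaluate the boundary windows:
\begin{equation}\label{eq:boundary}
\begin{array}{c|cccc}
 a+b&1&2&2n&2n+1\\\hline
 [a,b]&p_\ell/s_\ell&p_\ell&p_{2n-\ell}&p_{2n-\ell}/s_{2n-\ell}
\end{array}
\end{equation}
Each of $p_1,\ldots,p_{2n-1}$ occurs for exactly one window.

Now let $2\le a+b\le2n$. If $b>n$, replace $[a,b]$ by $[2-a,2n-b]$. The
resulting minor is either a determinant in $r_1,\ldots,r_n$ or is given by
Lemma~\ref{lem:minors}(1). Thus $[a,b]\in A$. Its right degree is
$\varpi_\ell$, and its left degree is a sum of fundamental weights of odd index.

The frozen variables of $\Sigma_n$ are
\[ p_1,\ldots,p_{2n-1},\qquad s_2,s_4,\ldots,s_{2n-2},\qquad c_n=[1,n]. \]
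The mutable variables are the windows other than $c_n$ with
$3\le a+b\le2n-1$. For such a window, each factor in \eqref{eq:exchange} is $1$
or equals a window, by Lemma~\ref{lem:minors}(2). Substitute
\eqref{eq:boundary} and clear the denominator, which occurs in a single factor
when $a+b\in\{3,2n-1\}$. This defines $E_{a,b}$.

The windows in \eqref{eq:exchange} are distinct from one another and from
$[a,b]$. This needs checking only where Lemma~\ref{lem:minors}(2) is used. For
$\ell=n-1$, the two factors of length $n$ start at integers of opposite parity,
and that identity preserves parity. For $\ell=n$, we have $a\le0$, and the four
resulting windows of length $n-1$ start at $a,a+1,2-a,3-a$. Hence $E_{a,b}$ is
a sum of two coprime squarefree monomials in the other variables, and is
irreducible. Its right degree determines $\ell$, and its two variables of right
degree $\varpi_\ell$ then determine $(a,b)$. The exchange polynomials are
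therefore pairwise distinct.

\begin{proposition}\label{prop:birational}
The variables of $\Sigma_n$ freely generate $\Frac A$.
\end{proposition}
\begin{proof}
Let $X$ and $Y$ be the $n\times n$ matrices whose $i$th rows are the first $n$
entries of $r_i$ and $r_{1-i}$. The first $n$ columns of $k$ span a Lagrangian
subspace, so $C=YX^{-1}$ is symmetric. Adding multiples of $r_i$ to $r_{1-i}$
in \eqref{eq:normal} does not change the coset $U^-g$, and lets us make every
$C_{ii}$ zero. For general $g$, right multiplication by $U_K$ makes $X$ lower
triangular and makes the last $n$ entries of $r_1,\ldots,r_n$ zero. Neither
step changes $C$, and $k$ is now a rational function of $X$ and $C$. Every
element of $A$ is consequently a rational function of
\[ s_2,\ldots,s_{2n-2},\qquad X_{ij}\ (i\ge j),\qquad C_{ij}\ (i<j). \]
There are $d$ of these quantities, so they are algebraically independent. We
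match the $X_{ij}$ and $C_{ij}$ bijectively with the windows and recover them
in turn.

For $1\le a\le b\le n$, the window $[a,b]$ is linear in $X_{b\ell}$ with
coefficient $[a,b-1]$. Its other entries lie weakly above and to the left of
$X_{b\ell}$. Inductively, these windows are nonzero and determine $X$
rationally.

The remaining windows correspond to the pairs $1\le i<j\le n$:
\[ [1-i,\,j-1]\quad(i+j\le n+1),\qquad [i+1,\,2n+1-j]\quad(i+j>n+1). \]
The first has rows $Y_i,\ldots,Y_1,X_1,\ldots,X_{j-1}$, and the second has rows
$X_{i+1},\ldots,X_n,Y_n,\ldots,Y_j$. Substitute $Y=CX$ and remove multiples of
the rows of $X$ that are already present. In either case, the window depends
only on $X$ and on the $C_{i'j'}$ with $i'\le i$ and $j'\ge j$. It is linear in
$C_{ij}$, with coefficient $\pm[2-i,j]$ or $\pm[i,2n-j]$, respectively. Up to
sign, this coefficient is a minor of $X$ treated above or is the window of the
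pair $(i-1,j+1)$. By descending induction on $j-i$, these windows are nonzero
and determine $C$ rationally.

By \eqref{eq:boundary}, the $d$ variables of $\Sigma_n$ generate the same field
as the windows and the $s_{2i}$. This proves the assertion.
\end{proof}

\begin{theorem}\label{thm:sp}
For every $n\ge2$, the seed $\Sigma_n$ satisfies the hypotheses of
Theorem~\ref{thm:criterion}.
\end{theorem}
\begin{proof}
If $D_i=0$, every $U$-conjugate of $e_i$ lies in $\mathfrak{sp}_{2n}$. This
fails for $e_i$ itself when $i\ne n$, and for $e_n+[e_{n-1},e_n]$ when $i=n$.

A homogeneous element of right degree zero is $K$-invariant. By
\eqref{eq:normal}, it is a Laurent polynomial in the $s_{2i}$, so its left
degree involves only fundamental weights of even index. A mutable window has
fundamental right degree. In any factorization into two factors, one factor
thus has right degree zero. The left degree of the window involves only odd
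indices, so that factor is constant. Hence mutable windows are prime.

By Lemma~\ref{lem:minors}(3), the invariant $E_{a,b}/[a,b]$ lies in
$A[\Hs^{-1}]$. The prime $[a,b]$ does not divide $\Hs$, whose right degree is
zero. It therefore divides $E_{a,b}$ in $A$. Finally, the $p_j$ contribute
$\rho$ to the frozen left degrees. The $s_{2i}$ and $c_n$ contribute the even
and odd parts of a second $\rho$.
\end{proof}

\subsection{Comparison with the folded-minor seed}
\begin{remark}
The window $[a,b]$ is the function $F_{2a-1,\ell}$ of \cite[Section~2]{Fei},
including its sign. To see this, let $i,\ldots,j$ be the indices
$m\in\{1,\ldots,n\}$ for which the window contains $r_m$ but not $r_{1-m}$. Put
$2q=\ell-(j-i+1)$ and $\theta=\sum_{m<i}r_{1-m}\wedge r_m$. Since
$g_1\wedge\cdots\wedge g_{2i-1}=r_{2-i}\wedge\cdots\wedge r_i$, the shuffle of
bordered Pfaffians defining $F_{2a-1,\ell}$ is the coordinate in the first
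$\ell$ columns of $(\theta^q/q!)\wedge r_i\wedge\cdots\wedge r_j$. For $b\le n$,
this is $[a,b]$. For $b>n$, we may replace $\theta$ by
$\sum_{m>j}r_m\wedge r_{1-m}$, because the first $n$ columns are isotropic, and
we again obtain $[a,b]$. For $n\ge4$, the polynomials $E_{a,b}$ are exactly the
exchange polynomials listed there.
\end{remark}

\begin{remark}
For $n=2$, there is no mutable variable. For $n=3$, put $x_1=[2,3]$, $y=[2,2]$,
and $x_3=[1,2]$. Their exchange polynomials are
\[ s_4p_3p_5x_3+p_4c_3y,\qquad p_5x_3+p_1x_1,\qquad s_2p_1p_3x_1+p_2c_3y. \]
Mutation at $y$ gives $x_2=(p_5x_3+p_1x_1)/y$. It changes the first and last
polynomials to $s_4p_3x_2+p_4c_3$ and $s_2p_3x_2+p_2c_3$. This is the separate
seed used for $n=3$ in \cite{Fei}, which Theorem~\ref{thm:criterion} therefore
also covers.
\end{remark}

\part{The exceptional branching algebras}
\section{Linear coordinates and the three seeds}\label{sec:exc}
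We number the simple roots as in Bourbaki. The names of the variables and their
exchange polynomials follow \cite[Sections~7--8]{Fei}. In each case the exchange
polynomials are distinct sums of two coprime monomials, linear in some
variable, and hence irreducible. The displayed derivations are nonzero, and
the displayed polynomials are $T_K$-weight vectors. It remains to check
regularity, primality, divisibility, field generation, and the frozen sum.

\subsection{Lifts and minuscule coordinates}
For $0\ne F\in R$, call $p^{\deg F}F\in A$ the \emph{lift} of $F$.

\begin{lemma}\label{lem:lift}
The $p_i$ and the lifts of irreducible polynomials are prime in $A$. An element
$p^\lambda F'\in A$ is divisible by the lift of $F$ if $F\mid F'$ in $R$, and
by $p_i$ if $\deg_iF'<\lambda_i$.
\end{lemma}
\begin{proof}
Each $p_i$ has fundamental left degree, so it is prime. If $F$ is irreducible,
a factorization of its lift has, up to scalars, the form
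$p^\lambda F\cdot p^{\lambda'}$. By \eqref{eq:indicator}, $\lambda\ge\deg F$ and
$\lambda'\ge0$ coefficientwise, so $\lambda'=0$. The divisibility assertions
follow from \eqref{eq:indicator} and additivity of $\deg$.
\end{proof}

We check the exchanges as follows. The two monomials of each exchange
polynomial have the same left degree, as the formulas below show. We set all
$p_i$ equal to $1$, indicate the resulting polynomial by an arrow $\mapsto$,
and apply Lemma~\ref{lem:lift}.

To find coordinates, suppose that a vector $v$ in a $G$-module has stabilizer
with identity component $K$. Then $U/U_K\simeq Uv$, and this orbit is closed
because $U$ is unipotent. If it lies in an affine subspace of dimension
$\dim U/U_K$, it equals that subspace. A minuscule module has a weight basis in
which $e_i$ sends the vector of weight $\nu-\alpha_i$ to the vector of weight
$\nu$ whenever both occur \cite{Geck}. Thus $D_i$ sends the coordinate of
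weight $\nu$ to the coordinate of weight $\nu-\alpha_i$, or to zero if there is
none. We use the classical facts that $G_2$ is the stabilizer in $\Spin_8$ of
two nonisotropic spinors of opposite chirality, and that $F_4$ is the
stabilizer in $E_6$ of the unit of the Albert algebra.

\subsection{The \texorpdfstring{$D_4\downarrow G_2$}{D4 to G2} branching algebra}
In each of $V_G(\omega_3)$ and $V_G(\omega_4)$, three weights lie above the two
middle weights. The $G_2$-fixed vector is killed by $e_1+e_3+e_4$, so it is the
difference of the two middle basis vectors. Since $\dim U/U_K=6$, the upper
coordinates $a_3,a_2,a_1$ and $b_3,b_2,b_1$ of the two modules are coordinates
on $U/U_K$, and
\[ D_1=\partial_{a_1}+\partial_{b_1},\quad
 D_2=a_1\partial_{a_2}+b_1\partial_{b_2},\quad
 D_3=a_2\partial_{a_3}-\partial_{b_1},\quad
 D_4=b_2\partial_{b_3}-\partial_{a_1}. \]
Put
\begin{gather*}
 f=a_1-b_1,\qquad h=b_2-a_2,\qquad u=b_3-a_3,\qquad w=a_2a_3-b_2b_3,\\
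 S=u+a_1b_2-a_2b_1,\qquad V=u^2-fw.
\end{gather*}
The mutable and frozen variables of $\Sigma_D$ are
\begin{align*}
 (x_1,\ldots,x_4)&=(p_4,\ p_3p_4f,\ p_2h,\ p_3p_4u),\\
 (c_1,\ldots,c_6)&=(p_1,\ -p_2,\ p_3,\ p_1S,\ -p_4b_3,\ p_2p_3p_4V).
\end{align*}
Its exchange polynomials and their values are
\begin{align*}
 E_1&=x_4+c_3c_5\mapsto-a_3,&
 E_2&=c_3c_6x_1+c_2x_4^2\mapsto-fw,\\
 E_3&=c_1c_6+c_2c_4x_4\mapsto h(a_1a_3-b_1b_3),&
 E_4&=c_6x_1+c_5x_2x_3\mapsto u(u+fa_2).
\end{align*}

\begin{theorem}\label{thm:d4}
The seed $\Sigma_D$ satisfies the hypotheses of Theorem~\ref{thm:criterion}.
\end{theorem}
\begin{proof}
The linear forms $f,h,u$ have lifts $x_2,x_3,x_4$, which are therefore prime.
We have $\deg b_3=\omega_4$. The derivations $D_2,D_3,D_4$ kill $S$, and
$D_1S=h$. Also $D_1V=D_2^2V=0$, while $D_3^2V=2a_2^2-2a_2^2=0$ and
$D_4^2V=2b_2^2-2b_2^2=0$. Hence all the $c_j$ are regular, and their left
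degrees sum to $2\rho$. The displayed values give $x_i\mid E_i$; for $i=1$, use
$D_4a_3=0$.

The ten variables determine the $p_i$ and $f,h,u,b_3,S,V$, and hence $a_3$ and
$w$. The equations for $h,w$ are linear in $a_2,b_2$, with determinant $\pm u$.
Those for $f,S$ are then linear in $a_1,b_1$, with determinant $\pm h$. Since
$d=10$, the variables freely generate $\Frac A$.
\end{proof}

\subsection{The \texorpdfstring{$E_6\downarrow F_4$}{E6 to F4} branching algebra}
The middle weights of the $27$-dimensional module $V_G(\omega_1)$ are
\[ -\omega_1+\omega_6,\qquad \omega_1-\omega_3+\omega_5-\omega_6,\qquad
 \omega_3-\omega_5. \]
The $F_4$-fixed vector is killed by $e_1+e_6$ and $e_3+e_5$, so we may take its
coordinates at these weights to be $-1,1,-1$. Twelve weights lie above them,
and $\dim U/U_K=12$. Denote their coordinates by $t_1,\ldots,t_{12}$, with
$t_{12}$ of weight $\omega_1$. With $\partial_j=\partial/\partial t_j$, the
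upper half of the weight diagram reads
\begin{align*}
 D_1&=-\partial_1+t_{11}\partial_{12},&
 D_2&=t_4\partial_6+t_5\partial_8+t_7\partial_9,\\
 D_3&=\partial_2+t_1\partial_3+t_{10}\partial_{11},&
 D_4&=t_2\partial_4+t_3\partial_5+t_9\partial_{10},\\
 D_5&=-\partial_2+t_5\partial_7+t_8\partial_9,&
 D_6&=\partial_1+t_2\partial_3+t_4\partial_5+t_6\partial_8.
\end{align*}
The degrees of the $t_j$ are visible from these formulas. Direct
differentiation gives the following polynomials and degrees:
\[
\begin{array}{l@{\qquad}l}
 Z=t_{12}+t_1t_{11}-t_3t_{10}+t_5t_9-t_7t_8,&\omega_6,\\
 F=D_6Z=t_{11}-t_2t_{10}+t_4t_9-t_6t_7,&\omega_5,\\
 Y=D_5F=t_{10}+t_4t_8-t_5t_6,&\omega_4,\\
 Q=D_4Y=t_9+t_2t_8-t_3t_6,&\omega_2+\omega_3,\\
 H=D_3Q=t_8-t_1t_6,&\omega_1+\omega_2.
\end{array}
\]
Define
\begin{equation}\label{eq:VWN}
 V=t_{11}H-t_6t_{12},\qquad W=t_8F-t_6Z,\qquad N=t_{10}Q-V=t_9Y-W.
\end{equation}
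Both expressions for $N$ expand to
$t_{10}(t_9+t_2t_8-t_3t_6)-t_{11}(t_8-t_1t_6)+t_6t_{12}$. Note that
$D_4N=t_9Q$. Finally, put
\begin{align*}
 T&=D_2N=t_{10}(t_7+t_2t_5-t_3t_4)-t_{11}(t_5-t_1t_4)+t_4t_{12},\\
 \Xi&=N\,D_4T-T\,D_4N.
\end{align*}

\begin{lemma}\label{lem:e6}
We have
\begin{align}
 t_6T&=t_4N+t_{11}Y-t_{10}F-t_2t_{10}Y,\label{eq:T}\\
 t_6\Xi&=t_2VW+t_9FV-t_{11}QW.\label{eq:Xi}
\end{align}
The degrees of $V,W,N$ are $\omega_2+\omega_3$, $\omega_2+\omega_5$,
$\omega_2+\omega_4$. Those of $T,\Xi$ are at most $\omega_4$ and
$\omega_2+\omega_3+\omega_5$, coefficientwise.
\end{lemma}
\begin{proof}
The expansions of $N$ and $T$ give
\[ t_6T-t_4N=t_{10}(t_6t_7-t_4t_9)+(t_2t_{10}-t_{11})(t_5t_6-t_4t_8). \]
Substituting $t_6t_7-t_4t_9=t_{11}-t_2t_{10}-F$ and $t_5t_6-t_4t_8=t_{10}-Y$
proves \eqref{eq:T}. Apply $D_4$ to obtain
\[ t_6D_4T=t_2N+t_4t_9Q+t_{11}Q-t_9F-t_2(t_9Y+t_{10}Q). \]
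Multiply this by $N$ and subtract $t_9Q$ times \eqref{eq:T}. The result is
\[ t_6\Xi=t_2(N-t_{10}Q)(N-t_9Y)-t_9F(N-t_{10}Q)+t_{11}Q(N-t_9Y), \]
which is \eqref{eq:Xi} by \eqref{eq:VWN}.

The degrees of $V$ and $W$ follow from their definitions, since $D_1V=0$ and
$D_6W=0$. The two expressions for $N$ bound its degree by both
$\omega_2+\omega_3+\omega_4$ and $\omega_2+\omega_4+\omega_5$, and $D_2N,D_4N$
are nonzero. The derivations $D_1,D_3,D_5,D_6$ kill $N$ and commute with $D_2$,
so they kill $T$. Also $D_2T=0$. Since $D_4(t_7+t_2t_5-t_3t_4)=0$, we have
$D_4^2T=0$.

It follows that $D_4\Xi=0$. The derivations $D_1,D_6$ commute with $D_4$, so
they kill $\Xi$. For $j=3,5$, the Serre relation
$D_j^2D_4=2D_jD_4D_j-D_4D_j^2$ gives $D_j^2\Xi=0$. Each term on the right of
\eqref{eq:Xi} has $\deg_2$ equal to $2$, and $\deg_2t_6=1$. Thus
$\deg_2\Xi\le1$.
\end{proof}

The mutable variables of $\Sigma_E$ are the lifts
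\begin{align*}
 u_{12}&=p_2t_6,&u_4&=-p_5F,&u_9&=p_3t_{11},&u_{21}&=p_2p_5W,\\
 u_{22}&=p_2p_5t_9,&u_{23}&=p_2p_4N,&u_{24}&=p_2p_3V,&u_{25}&=p_2p_3Q.
\end{align*}
The frozen variables are $p_1,\ldots,p_6$ and
\[ z_1=p_6Z,\qquad z_2=p_1t_{12},\qquad z_8=p_4T,\qquad z_{33}=p_2p_3p_5\Xi. \]
The exchange polynomials are listed below. The first six values follow from
\eqref{eq:VWN} and the definition of $\Xi$, and the last two from \eqref{eq:Xi}.
\begin{align*}
 E_{12}&=u_4u_{24}+u_9u_{21}&&\mapsto t_6(t_1t_{11}F+t_{12}F-t_{11}Z),\\
 E_4&=u_{21}p_6+u_{12}z_1p_5&&\mapsto t_8F,\\
 E_9&=u_{12}z_2p_3+u_{24}p_1&&\mapsto t_{11}H,\\
 E_{22}&=u_{21}p_4+u_{23}p_5&&\mapsto t_9Y,\\
 E_{25}&=u_{24}p_4+u_{23}p_3&&\mapsto t_{10}Q,\\
 E_{23}&=u_{22}u_{25}z_8+p_2p_4z_{33}&&\mapsto N\,D_4T,\\
 E_{21}&=u_{12}p_5z_{33}+u_4u_{22}u_{24}&&\mapsto W(t_2V-t_{11}Q),\\
 E_{24}&=u_9u_{21}u_{25}+u_{12}p_3z_{33}&&\mapsto V(t_2W+t_9F).
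\end{align*}

\begin{theorem}\label{thm:e6}
The seed $\Sigma_E$ satisfies the hypotheses of Theorem~\ref{thm:criterion}.
\end{theorem}
\begin{proof}
Regularity follows from the degrees above, and the frozen left degrees sum to
$2\rho$. The polynomials $F$ and $Q$ are monic and linear in $t_{11}$ and $t_9$,
respectively. Each of $V,W,N$ is linear in $t_{12}$ with coefficient $\pm t_6$,
and is not divisible by $t_6$. All five are therefore irreducible. By
Lemma~\ref{lem:lift}, the mutable variables are prime and divide their exchange
polynomials.

The eighteen variables determine the $p_i$ and
$t_6,t_9,t_{11},t_{12},Z,F,Q,V,W,N,T,\Xi$. From \eqref{eq:VWN} we recover
$H,t_8,t_{10},Y$, and from $H$ we recover $t_1$. Next \eqref{eq:Xi} gives $t_2$
and \eqref{eq:T} gives $t_4$. The formulas for $Q,Y,F$ give $t_3,t_5,t_7$.
Since $d=18$, the variables freely generate $\Frac A$.
\end{proof}

\begin{remark}
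Our $t_{12}$ is the coordinate with the same name in component E1 of the
supplement to \cite{Fei}, and our other coordinates are its iterated
derivatives. This substitution identifies the eighteen functions above with
those given there.
\end{remark}

\subsection{The \texorpdfstring{$F_4\downarrow B_4$}{F4 to B4} branching algebra}
Here we keep the coordinates of \cite{Fei}. The parabolic subalgebra with Levi
of type $B_3$ has nilradical $\mathfrak n_1\oplus\mathfrak n_2$, where
$\mathfrak n_1$ is the spin module and $\mathfrak n_2$ is the centre. Since
$U_K=\exp(\mathfrak n_2)\rtimes U_{B_3}$, we have $U/U_K\simeq\mathfrak n_1$.
The generators $e_1,e_2,e_3$ act through the spin representation, and $e_4$
translates along its lowest weight vector. In suitably scaled weight
coordinates $\xi_1,\ldots,\xi_8$, with $\partial_j=\partial/\partial\xi_j$,
\begin{gather*}
 D_1=\xi_5\partial_3-\xi_6\partial_4,\qquad D_2=\xi_3\partial_2-\xi_7\partial_6,\\
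 D_3=\xi_2\partial_1+\xi_4\partial_3-\xi_6\partial_5-\xi_8\partial_7,\qquad
 D_4=\partial_8.
\end{gather*}
Put
\[ v=\xi_3\xi_8+\xi_4\xi_7,\quad w=\xi_2\xi_3-\xi_1\xi_4,\quad
 y=\xi_1\xi_6+\xi_2\xi_5,\quad y'=\xi_3\xi_6+\xi_4\xi_5. \]
The variables of $\Sigma_F$ are
\begin{align*}
 (x_1,\ldots,x_4)&=(p_2,\ -p_1p_3\xi_3,\ -p_1p_4v,\ -p_1p_2w),\\
 (c_1,\ldots,c_8)&=(p_1,\ p_4,\ p_3\xi_1,\ -p_1\xi_4,\ p_3\xi_7,\ p_4\xi_8,\ p_2y,\ p_2y').
\end{align*}
Its exchange polynomials and their values are
\begin{align*}
 E_1&=c_8x_2+c_5x_4\mapsto-(\xi_3y'+\xi_7w),&
 E_2&=c_3x_1x_3+c_2c_5x_4\mapsto-\xi_3(\xi_1\xi_8+\xi_2\xi_7),\\
 E_3&=c_6x_2+c_2c_4c_5\mapsto-v,&
 E_4&=c_7x_2+c_1c_3c_8\mapsto-\xi_5w.
\end{align*}

\begin{theorem}\label{thm:f4}
The seed $\Sigma_F$ satisfies the hypotheses of Theorem~\ref{thm:criterion}.
\end{theorem}
\begin{proof}
The derivation $D_3$ kills $v,w,y,y'$, and $D_1$ kills $y,y'$. The remaining
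degrees are read off term by term, and show that each variable is a lift or a
principal minor. The polynomials $\xi_3,v,w$ are irreducible, and the frozen
left degrees sum to $2\rho$. The displayed values give $x_i\mid E_i$ for
$i=2,3,4$. For $i=1$, we have
$D_2(\xi_3y'+\xi_7w)=-\xi_3^2\xi_7+\xi_7\xi_3^2=0$, so $p_2\mid E_1$.

The twelve variables determine $p_3=E_3/x_3$, and then
$\xi_1,\xi_3,\xi_4,\xi_7,\xi_8$. The formula for $w$ gives $\xi_2$. The
equations for $y,y'$ are linear in $\xi_5,\xi_6$, with determinant $\pm w$.
Since $d=12$, the variables freely generate $\Frac A$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{DuLi} Q.~Du and F.~Li, \emph{Some elementary properties of Laurent
phenomenon algebras}, Electron. Res. Arch. \textbf{30} (2022), 3019--3041.
\bibitem{Fei} J.~Fei, \emph{Symmetric branching via Laurent phenomenon
algebras}, with electronic supplement, arXiv:2609.32425.
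\bibitem{FeiTheta} J.~Fei, \emph{Theta functions and intrinsic mirrors of
Laurent phenomenon algebras}, arXiv:2611.32571.
\bibitem{FWZ} S.~Fomin, L.~Williams, and A.~Zelevinsky, \emph{Introduction to
cluster algebras. Chapter 6}, arXiv:2008.09189.
\bibitem{Francone} L.~Francone, \emph{The minimal monomial lifting of cluster
algebras I: branching problems}, arXiv:2310.11808.
\bibitem{Geck} M.~Geck, \emph{Minuscule weights and Chevalley groups},
Contemp. Math. \textbf{694}, Amer. Math. Soc., 2017, 159--176.
\bibitem{GLS} C.~Geiss, B.~Leclerc, and J.~Schr\"oer, \emph{Factorial cluster
algebras}, Doc. Math. \textbf{18} (2013), 249--274.
\bibitem{Hum} J.~E.~Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Grad. Texts in Math. 9, Springer, 1972.
\bibitem{JiaLi} W.~Jia and F.~Li, \emph{A ring-theoretic perspective on Laurent
phenomenon algebras}, arXiv:2612.12820.
\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Laurent phenomenon algebras},
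Camb. J. Math. \textbf{4} (2016), 121--162.
\bibitem{PV} V.~L.~Popov and E.~B.~Vinberg, \emph{Invariant theory}, Algebraic
geometry IV, Encyclopaedia Math. Sci. 55, Springer, 1994.
\bibitem{Zh} D.~P.~Zhelobenko, \emph{Compact Lie groups and their
representations}, Transl. Math. Monogr. 40, Amer. Math. Soc., 1973.
\end{thebibliography}
\end{document}
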